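\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\LARGE\bf Plurisubharmonic exhaustions near sets\\[1mm] of zero Hausdorff measure}
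\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be a compact subset of a Hermitian manifold $(M,\omega)$ with zero $2q$-dimensional Hausdorff measure. We prove that $Z$ has arbitrarily small neighbourhoods carrying smooth, strictly $\omega^q$-plurisubharmonic exhaustion functions. This was known for complex subvarieties of dimension $\leq q-1$. In particular, $Z$ has a basis of $q$-complete neighbourhoods. The result follows from a Riemannian one: a compact set of zero $p$-dimensional measure has a basis of strictly $p$-convex neighbourhoods. Both statements fail for sets of finite measure. The neighbourhoods are obtained from steep graphs with prescribed curvature quotient. As an application, we show that a compact subset of $\R^n$ of zero $p$-dimensional measure equals its $(p+1)$-convex hull.
\end{abstract}

\tableofcontents

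\section{Introduction}

\subsection{$\omega^q$-plurisubharmonic and $p$-plurisubharmonic functions}

Let $(M,\omega)$ be a Hermitian manifold. A smooth function $\varphi$ on $M$ is {\bf strictly $\omega^q$-plurisubharmonic} if, at each point, the $q$ smallest eigenvalues of $dd^c\varphi$ with respect to $\omega$ have positive sum. Equivalently, $dd^c\varphi\wedge\omega^{q-1}$ is strictly positive. Such a function is {\bf strongly $q$-convex}: at most $q-1$ of these eigenvalues are non-positive. An {\bf exhaustion} is a function with compact sublevel sets $\{\varphi\leq c\}$. A complex manifold with a strongly $q$-convex exhaustion is called {\bf $q$-complete}.

There is a Riemannian counterpart of this notion (\cite{Wu}, \cite{HL2}). For a quadratic form $S$ on a Euclidean space and a subspace $P$, let $\tr_PS$ be the trace of $S|_P$. A smooth function $\varphi$ on a Riemannian manifold is {\bf strictly $p$-plurisubharmonic} if $\tr_P\Hess\varphi>0$ for all real tangent $p$-planes $P$. A manifold with such an exhaustion is {\bf strictly $p$-convex}.

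A strictly $p$-plurisubharmonic function is strictly plurisubharmonic with respect to every parallel calibration of degree $p$, since the latter condition involves only the calibrated planes (\cite{HL1}). In particular, on a K\"ahler manifold, strict $2q$-plurisubharmonicity implies strict $\omega^q$-plurisubharmonicity.

\subsection{Exhaustion functions in a neighbourhood of a null set}

Verbitsky (\cite[Theorem 4.1]{V}) proved that a compact complex subvariety $Z$ of a K\"ahler manifold, $\dim_\C Z\leq q-1$, has a neighbourhood with a strictly $\omega^q$-plurisubharmonic exhaustion. We show that only the size of $Z$ matters, and that the critical real dimension is $2q$ rather than $2q-2$. Denote the $p$-dimensional Hausdorff measure by $\cH^p$.

\begin{theorem}\label{thm:complex}
Let $(M,\omega)$ be a Hermitian manifold, $1\leq q\leq\dim_\C M$, and $Z\subset M$ a compact set with $\cH^{2q}(Z)=0$. Then every neighbourhood of $Z$ contains an open set $V\supset Z$ with a smooth, strictly $\omega^q$-plurisubharmonic exhaustion.
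\end{theorem}

Thus $Z$ has a basis of $q$-complete neighbourhoods. For $q=1$, this says that a compact set of zero area in any complex manifold has a basis of Stein neighbourhoods. Theorem \ref{thm:complex} follows from our main result, which covers all parallel calibrations at once.

\begin{theorem}\label{thm:main}
Let $M$ be a Riemannian manifold, $1\leq p\leq\dim M$ an integer, $Z\subset M$ a compact set with $\cH^p(Z)=0$, and $h\geq0$. Then every neighbourhood of $Z$ contains an open set $V\supset Z$ with a smooth exhaustion $\varphi:V\to\R$ satisfying
\begin{equation}\label{eq:main}
\tr_P\Hess\varphi>h\,|d\varphi|\qquad\text{for all tangent $p$-planes }P.
\end{equation}
\end{theorem}

Both theorems are proven in Section \ref{sec:main}.

\begin{remark}
One cannot replace zero measure by finite measure in either theorem. By the maximum principle, there is no strictly $\omega^q$-plurisubharmonic function near a compact $q$-dimensional complex submanifold. For Theorem \ref{thm:main}, take a round sphere $S^p\subset\R^n$ of any radius. Its small neighbourhoods have non-zero $H_p$, whereas a strictly $p$-convex manifold has a Morse exhaustion with all indices $\leq p-1$.
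\end{remark}

For a closed, non-compact $Z$ with $\cH^p(Z)=0$, we construct a strictly $p$-plurisubharmonic function near $Z$ (Proposition \ref{prop:closed}). This extends \cite[Proposition 4.5]{V}. As in \cite{V}, no exhaustion is claimed in that case.

The proof of Theorem \ref{thm:main} goes as follows. We reduce to $M=\R^n$, put $k=n-p$, and find a graph $y=u(x)$ whose principal curvatures satisfy $\sigma_k/\sigma_{k-1}=f(x)e^{\eps u}$. Here $f$ is of order $1/r_i$ on balls of radii $r_i$ covering $Z$. This forces a deep well in the graph over $Z$. As $\eps\to0$, the walls of the well become vertical, and their cross-sections become $p$-convex in a weak sense. The main estimate (Proposition \ref{prop:volume}) bounds the volume of a cross-section by $C\sum r_i^p$. It follows that the well stays close to $Z$.

\subsection{Related results in the literature}

For subvarieties, $q$-convex neighbourhoods are due to Barlet, Demailly and Col\c toiu (\cite{Ba}, \cite{De}, \cite{Co}). The $\omega^q$-plurisubharmonic version is due to Napier and Ramachandran (\cite{NR}) and Verbitsky (\cite{V}). Harvey and Lawson treat smooth submanifolds without calibrated tangent planes, using the squared distance (\cite{HL1}).

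For sets with no regularity, the results known to us are the following.
\begin{itemize}
\item In flat space, Riesz potentials give $p$-plurisubharmonic functions with poles on a given set of zero capacity (\cite{HL3}). This method stops at Hausdorff dimension $p-2$.
\item Compact sets of zero area in $\C^n$ are rationally convex (see \cite{St}), which gives Theorem \ref{thm:complex} for $M=\C^n$, $q=1$. They also carry bounded functions with large complex Hessian (\cite{Si}); see \cite{Zh} for a variant with $q=n-1$.
\item The case $p=1$ can be handled by merging balls, and $p=\dim M$ goes back to \cite{GW}. For $p=\dim M-1$ one can minimize area, and this case belongs to Gromov's theory of mean convex neighbourhoods of thin sets (\cite{G1}, \cite{G2}). We claim no novelty for these three values of $p$.
\end{itemize}
To our knowledge, Theorem \ref{thm:main} is new for $2\leq p\leq\dim M-2$, even in $\R^n$ with $h=0$.

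Several of our tools are borrowed. Schoen and Yau (\cite{SY}) obtained hypersurfaces from graphs which blow up as a capillarity term tends to zero. Trudinger (\cite{Tr}) related the solvability of curvature equations to curvature integrals of level sets. The Dirichlet problem for curvature quotients was studied by Lin and Trudinger (\cite{LT}), following \cite{CNS5}; we include a proof of the case we need. Lemma \ref{lem:lip} uses Korevaar's method (\cite{Ko}). Lemma \ref{lem:mass} is an estimate of Chern--Levine--Nirenberg type for the curvature measures studied in \cite{DWZ}. Subsection \ref{sub:oka} is a real version of Oka's lemma (compare \cite{HL2}).

\section{Graphs with prescribed curvature quotient}

In this section and the next, we fix integers $p\geq1$ and $n\geq p+2$, and put
\[
k=n-p,\qquad a=\frac1{2n^2}.
\]
Thus $2\leq k\leq n-1$. The open unit ball of $\R^n$ is denoted by $B$.

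\subsection{Elementary symmetric functions}

For a symmetric $n\times n$ matrix $A$, let $\sigma_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Put
\[
\Gamma_j=\{A:\ \sigma_1(A)>0,\dots,\sigma_j(A)>0\},\qquad Q_j=\sigma_j/\sigma_{j-1}.
\]
The {\bf Newton tensors} are defined by $T_{-1}=0$ and $T_j=\sigma_j\Id-AT_{j-1}$. With respect to the product $\langle S,T\rangle=\tr(ST)$, the gradient of $\sigma_j$ is $T_{j-1}$, and
\[
\tr T_j=(n-j)\sigma_j,\qquad \langle T_{j-1},A\rangle=j\sigma_j .
\]

We use the following classical facts (see \cite{CNS3}, \cite{HS}, \cite{LT}). The set $\Gamma_j$ is an open convex cone, preserved by adding non-negative matrices. On $\Gamma_j$, the tensor $T_{j-1}$ is positive definite, hence $0<T_{j-1}\leq n\sigma_{j-1}\Id$. The function $Q_j$ is concave on $\Gamma_j$, and its gradient
\begin{equation}\label{eq:DQ}
DQ_j=\sigma_{j-1}^{-1}\,(T_{j-1}-Q_jT_{j-2})
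\end{equation}
is positive definite, with trace at most $n$. Finally, Newton's inequalities give $Q_k\leq Q_j$ on $\Gamma_k$ for $j\leq k$.

\begin{claim}\label{cl:alg}
Let $A\in\Gamma_k$.
\begin{description}
\item[(i)] Let $1\leq j\leq k$, and let $S\geq0$ have at least $j$ eigenvalues $\geq1$. Then $Q_j(S)\geq1/j$ and $\langle T_{j-1}(A),S\rangle\geq\sigma_{j-1}(A)/j$.
\item[(ii)] For every $(p+1)$-plane $E$, we have $\tr_EA\geq Q_k(A)$.
\end{description}
\end{claim}

\begin{pf}
(i) We have $S\geq\Pi$ for some orthogonal projection $\Pi$ of rank $j$. Therefore $S\in\Gamma_j$ and $Q_j(S)\geq Q_j(\Pi)=1/j$. Since $Q_j$ is concave and homogeneous of degree one, $Q_j(S)\leq\langle DQ_j(A),S\rangle$. By \eqref{eq:DQ}, this is at most $\langle T_{j-1}(A),S\rangle/\sigma_{j-1}(A)$.

(ii) Let $\Pi$ be the projection to $E^\perp$, which has rank $k-1$. As $s\to+\infty$,
\[
\sigma_k(A+s\Pi)=s^{k-1}\tr_EA+O(s^{k-2}),\qquad
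\sigma_{k-1}(A+s\Pi)=s^{k-1}+O(s^{k-2}).
\]
Hence $Q_k(A)\leq Q_k(A+s\Pi)\to\tr_EA$.
\end{pf}

\subsection{Identities on a graph}

Let $\Sigma\subset\R^n\times\R$ be the graph $y=u(x)$ of a function $u\in C^\infty(\overline B)$. Let $\nu$ be its upward unit normal, and
\[
\theta=\langle\nu,\partial_y\rangle=(1+|Du|^2)^{-1/2},
\]
so that $\theta\,d\Sigma=dx$. The second fundamental form $A$ is taken with the sign which makes it non-negative for convex $u$. We call $u$ {\bf admissible} if $A\in\Gamma_k$ over all of $\overline B$. Unless indicated otherwise, $\sigma_j$ and $T_j$ are evaluated at $A$.

We write $D$ for Euclidean derivatives and $\nabla$ for covariant derivatives on $\Sigma$. For a function $g(x,y)$, put $g_\nu=\langle Dg,\nu\rangle$. Then
\begin{equation}\label{eq:basic}
\nabla^2g=D^2g|_{T\Sigma}+g_\nu A,\qquad
\langle\nabla g,\nabla y\rangle=g_y-\theta g_\nu,\qquad
\nabla\theta=-A\nabla y .
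\end{equation}
In particular, $\nabla^2y=\theta A$. By the Codazzi equations, the tensors $T_j$ are divergence-free (\cite{Re}).

\begin{claim}
If $g(x,y)$ is smooth and $g|_\Sigma$ vanishes near $\partial\Sigma$, then for $j\geq1$
\begin{equation}\label{eq:parts}
j\int_\Sigma g\,\theta\sigma_j=-\int_\Sigma g_y\,\sigma_{j-1}
+j\int_\Sigma g_\nu\,\theta\sigma_{j-1}
+\int_\Sigma\theta\,\langle T_{j-2},D^2g|_{T\Sigma}\rangle .
\end{equation}
\end{claim}

\begin{pf}
We have $\operatorname{div}(T_{j-1}\nabla y)=j\theta\sigma_j$ and $T_{j-1}\nabla y=\sigma_{j-1}\nabla y+T_{j-2}\nabla\theta$. Integrating by parts twice, we obtain
\[
j\int g\,\theta\sigma_j=-\int\sigma_{j-1}\langle\nabla g,\nabla y\rangle+\int\theta\,\langle T_{j-2},\nabla^2g\rangle .
\]
Now apply \eqref{eq:basic} and $\langle T_{j-2},A\rangle=(j-1)\sigma_{j-1}$.
\end{pf}

Suppose that $u$ is admissible and $Q_k(A)=\Psi(x,y)$ on $\Sigma$. Put $F=DQ_k(A)$ and $Lg=\langle F,\nabla^2g\rangle$. By homogeneity, $\langle F,A\rangle=\Psi$. From \eqref{eq:basic} and the Codazzi equations, we get
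\begin{equation}\label{eq:Ltheta}
L\theta=-\Psi_y+\theta\,\Psi_\nu-\theta\,\langle F,A^2\rangle .
\end{equation}

We shall often use the following {\bf comparison}. If $u_1,u_2$ are admissible near a point where $u_1-u_2$ has an interior local maximum, then $A[u_1]\leq A[u_2]$ at this point. Hence $Q_k(A[u_1])\leq Q_k(A[u_2])$ there.

\subsection{The Dirichlet problem}

\begin{definition}
A {\bf weight} is a smooth function $f\geq a$ on $\overline B$ which equals $a$ near $\partial B$.
\end{definition}

\begin{proposition}\label{prop:exist}
Let $f$ be a weight and $0<\eps\leq1/n$. Then there is an admissible $u=u_\eps\in C^\infty(\overline B)$ such that
\begin{equation}\label{eq:pde}
Q_k(A)=f(x)e^{\eps u}\ \text{ in }B,\qquad u|_{\partial B}=0 .
\end{equation}
Moreover, for a constant $b$ depending on $f$ but not on $\eps$,
\begin{equation}\label{eq:C0}
b\,(|x|^2-1)\leq\eps u_\eps\leq0 .
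\end{equation}
\end{proposition}

\begin{pf}
We apply the continuity method to the equations
\[
Q_k(A)=\Psi,\qquad \Psi(x,y)=a\,\big(f(x)e^{\eps y}/a\big)^\tau,\qquad 0\leq\tau\leq1,
\]
with zero boundary values. Since $Q_k(s\Id)=s(p+1)/k$, the spherical cap of curvature $ak/(p+1)<1$ is a solution for $\tau=0$. The linearization $\cL$ of $u\mapsto Q_k(A[u])-\Psi(x,u)$ is elliptic, and $\cL1=-\Psi_y\leq0$. Therefore, the set of $\tau$ admitting an admissible solution is open. To show that it is closed, we prove estimates which are uniform in $\tau\in(0,1]$. The constants may depend on $f$ and $\eps$.

\smallskip\noindent{\em Step 1: barriers.}
Choose $b\geq1$ with $\log(f/a)\leq b(1-|x|^2)$, and let $\underline u=\eps^{-1}b(|x|^2-1)$. Its graph is convex and has $n-1$ principal curvatures $\geq1/2$. By Claim \ref{cl:alg} (i), $Q_k(A[\underline u])\geq1/(2k)>a$. Below this graph we have $\Psi\leq a$. By comparison, $u\geq\underline u$.

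Let $\overline u\in[-1,0]$ be the spherical cap with zero boundary values and curvature $s_0=ae^{-\eps}k/(p+1)$. Above it, $\Psi>ae^{-\eps}=Q_k(A[\overline u])$. Hence $u\leq\overline u$. This proves \eqref{eq:C0}, bounds $\Psi|_\Sigma$ away from zero, and bounds $|Du|$ on $\partial B$.

\smallskip\noindent{\em Step 2: the gradient.}
At an interior minimum of $\theta$, \eqref{eq:Ltheta} gives
\[
\theta\geq\Psi_y/|D\Psi|=\eps\,(\eps^2+|D\log f|^2)^{-1/2}.
\]
Thus $|Du|\leq C$ on $\overline B$.

\smallskip\noindent{\em Step 3: mixed derivatives on the boundary.}
After a rotation, it suffices to consider the point $e_1=(1,0,\dots,0)$. Choose $r_0\in(0,1)$ with $f=a$ for $|x|\geq r_0$. For $r_0\leq\lambda<1$, consider $u^\lambda(x)=u(2\lambda-x_1,x_2,\dots,x_n)$ on $B\cap\{x_1>\lambda\}$. We have $u^\lambda\leq u$ on the boundary of this set. Inside it,
\[
Q_k(A[u^\lambda])\geq ae^{\tau\eps u^\lambda},\qquad Q_k(A[u])=ae^{\tau\eps u}.
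\]
By comparison, $u^\lambda\leq u$. Therefore, $\partial_1u\geq0$ wherever $x_1\geq r_0$.

Moving $\Sigma$ along a Killing field $Y$ of $\R^{n+1}$ preserves its curvatures, so
\[
\cL\big(\langle Y,\nu\rangle/\theta\big)=-Y\Psi .
\]
Apply this to $y\partial_1+(1-x_1)\partial_y$ and to $R=x_1\partial_i-x_i\partial_1$, $i>1$. For $|x|\geq r_0$ we obtain
\[
\cL v\leq0,\qquad\cL(Ru)=0,\qquad\text{where }v=1-x_1-u\,\partial_1u .
\]
Fix $r_1\in(r_0,1)$, independent of $\tau$, such that $|u||Du|\leq(1-r_0)/2$ on the annulus $r_1\leq|x|\leq1$. Considering $x_1\geq r_0$ and $x_1<r_0$ separately, we find that $v\geq(1-x_1)/2$ on this annulus. Since $Ru$ is bounded and vanishes on $\partial B$, the maximum principle gives $|Ru|\leq Cv$ there. On the radius ending at $e_1$, we have $v\leq C(1-x_1)$. Hence $|\partial_1\partial_iu(e_1)|\leq C$.

\smallskip\noindent{\em Step 4: the remaining derivatives on the boundary.}
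The restriction of $A$ to $T\partial\Sigma$ is $A'=s\Id$, where $s=\theta\,\partial_ru\leq1$. Since $u\leq\overline u$, we have $s\geq s_0$. Hence
\[
\frac{\sigma_{k-1}(A')}{\sigma_{k-2}(A')}=\frac{s(p+1)}{k-1}\geq\frac{k}{k-1}\,e^{-1/n}a>a .
\]
On $\partial\Sigma$ the equation reads $\sigma_k(A)-a\sigma_{k-1}(A)=0$. In an orthonormal frame adapted to $\partial\Sigma$, it is affine in the only entry of $A$ not yet bounded. The coefficient of this entry is $\sigma_{k-1}(A')-a\sigma_{k-2}(A')$, which is bounded away from zero. So $|A|\leq C$ on $\partial\Sigma$.

\smallskip\noindent{\em Step 5: curvature in the interior.}
Let $\kappa_1\geq\dots\geq\kappa_n$ be the principal curvatures, and suppose that $\kappa_1/\theta$ attains its maximum $\Lambda$ at an interior point. Take a principal frame at this point, and extend it by radial parallel transport. Then $A_{11}-\Lambda\theta$ has a local maximum. Simons' identity
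\[
A_{11;ii}=A_{ii;11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2
\]
and the concavity of $Q_k$ give
\[
LA_{11}\geq\nabla^2_{11}\Psi+\Psi\kappa_1^2-\kappa_1\langle F,A^2\rangle .
\]
We subtract $\Lambda$ times \eqref{eq:Ltheta}. The terms with $\langle F,A^2\rangle$ cancel, and $\Lambda\leq C\kappa_1$ by Step 2. This leaves $0\geq\Psi\kappa_1^2-C(1+\kappa_1)$. Together with Step 4, this bounds $\kappa_1$ everywhere. Since $\sigma_1>0$, it bounds $|A|$.

\smallskip
Finally, $\sigma_j=Q_1\cdots Q_j\geq\Psi^j$ for $j\leq k$, so $A$ stays in a compact subset of $\Gamma_k$. The equation is therefore uniformly elliptic along the solutions, and it is concave in $D^2u$. The global Evans--Krylov and Schauder estimates (\cite[Chapters 6 and 17]{GT}) bound all derivatives of $u$ on $\overline B$. This proves closedness.
\end{pf}

\section{Properties of the solutions}

\subsection{A local Lipschitz bound}

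For a weight $f$, put $w_\eps=e^{\eps u_\eps}$. This function takes values in $(0,1]$.

\begin{lemma}\label{lem:lip}
Let $\zeta\geq0$ be a smooth function with compact support in $B$. Then $\zeta|Dw_\eps|\leq C$, where $C$ depends only on $n$, $\zeta$ and the $C^1$-norm of $f$ on $\supp\zeta$.
\end{lemma}

\begin{pf}
Let $g=\zeta(x)e^{\eps y}$ and $\Psi=f(x)e^{\eps y}$. We may assume that $\Lambda=\max_\Sigma g/\theta$ is positive. At a point where it is attained, $L(g-\Lambda\theta)\leq0$. By \eqref{eq:Ltheta} and \eqref{eq:basic}, at this point
\[
\Lambda\eps\Psi\leq g|D\Psi|-Lg\leq g|D\Psi|+n|D^2g|+\Psi|Dg|\leq Ce^{\eps y},
\]
because $\eps\leq1$ and $y\leq0$. Since $f\geq a$, we get $\eps\Lambda\leq C/a$. It remains to note that $\zeta|Dw_\eps|=\eps g|Du_\eps|\leq\eps\Lambda$ everywhere.
\end{pf}

Therefore, along some sequence $\eps\to0$, the functions $w_\eps$ converge locally uniformly on $B$ to a locally Lipschitz function $w$. For each weight $f$ we fix such a sequence, and call $w$ the {\bf limit function} of $f$. By \eqref{eq:C0}, $w$ is positive and tends to $1$ at $\partial B$.

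\begin{corollary}\label{cor:point}
Let $S\subset\Omega\Subset B$, with $S$ compact and $\Omega$ open. Let $f_0$ be a weight and $t\in(0,1)$. Then there is $\gamma>0$ such that, for every weight $f$ equal to $f_0$ on $\Omega$,
\[
\Vol\{x\in\Omega:\ w(x)<t\}<\gamma\quad\Longrightarrow\quad w>t/2\ \text{ on }S.
\]
\end{corollary}

\begin{pf}
By Lemma \ref{lem:lip}, the limit functions of all these weights have a common gradient bound on a fixed neighbourhood of $S$. If $w(x)\leq t/2$ for some $x\in S$, then $w<t$ on a ball of fixed radius around $x$.
\end{pf}

\subsection{Curvature integrals over small balls}

\begin{lemma}\label{lem:mass}
Let $u$ be admissible, $0\leq j\leq k$, and $B(x_0,2^jr)\subset B$. Then
\[
\int_{B(x_0,r)}\sigma_j\,dx\leq C(n)\,r^{n-j}.
\]
\end{lemma}

\begin{pf}
The case $j=0$ is clear. For $j\geq1$, take a cut-off function $g(x)\geq0$, supported in $B(x_0,2r)$ and equal to $1$ on $B(x_0,r)$, with $|Dg|\leq C/r$ and $|D^2g|\leq C/r^2$. Since $g_y=0$, \eqref{eq:parts} gives
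\[
\int_{B(x_0,r)}\sigma_j\,dx\leq C\int_{B(x_0,2r)}\big(r^{-1}\sigma_{j-1}+r^{-2}\sigma_{j-2}\big)\,dx,
\]
where $\sigma_{-1}=0$. The lemma follows by induction.
\end{pf}

\begin{definition}
For a function $g$ on $B$, let $\|g\|$ be the infimum of $\sum c_ir_i^{p+1}$ over all finite families of numbers $c_i\geq0$ and balls $B(x_i,r_i)$ such that
\[
g\leq\sum c_i\mathbf 1_{B(x_i,r_i)},\qquad B(x_i,2^nr_i)\subset B .
\]
\end{definition}

This quantity is monotone and subadditive, and depends only on the positive part of $g$. Since $n-(k-1)=p+1$, Lemma \ref{lem:mass} implies that for every admissible $u$
\begin{equation}\label{eq:choquet}
\int_B\max(g,0)\,\sigma_{k-1}\,dx\leq C(n)\,\|g\| .
\end{equation}

\subsection{The volume of sublevel sets}

\begin{proposition}\label{prop:volume}
Let $f$ be a weight with limit function $w$, let $t\in(0,1)$, and let $G\Subset B$ be an open set with $w>t$ on $\partial G$. Let $\psi$ be a smooth convex function on $\R^n$ and $\delta>0$. Assume that at each point of $G$ we have $|D\psi|\leq\delta$, and $D^2\psi$ has at least $k$ eigenvalues $\geq1$. Then
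\[
\Vol\{x\in G:\ w(x)<t\}\leq C(n)\,\|f-a/\delta\| .
\]
\end{proposition}

\begin{pf}
Let $\chi:\R\to[0,1]$ be smooth and non-increasing, equal to $1$ near $-\infty$ and to $0$ in a neighbourhood of $[\log t,\infty)$. We integrate over the part of the graph of $u_\eps$ which lies over $G$. For small $\eps$ in our sequence, $\chi(\eps y)$ has compact support in this part. Put
\[
\eta=-\eps\chi'(\eps y)\geq0,\qquad m_j=\int\chi(\eps y)\,\theta\sigma_j,\qquad \ell_j=\int\eta\,\sigma_j .
\]
The constants in $O(\cdot)$ below may depend on everything except $\eps$.

By Lemma \ref{lem:mass}, $\int\theta\sigma_j=O(1)$ for $0\leq j\leq k$. Hence \eqref{eq:parts}, applied to $g=\chi(\eps y)$, gives
\begin{equation}\label{eq:flux}
j\,m_j=\ell_{j-1}+O(\eps),\qquad1\leq j\leq k .
\end{equation}
In particular, $\ell_j=O(1)$ for $j\leq k-1$, for any choice of $\chi$. We have $|\chi''|\leq-C\tilde\chi'$ for another function $\tilde\chi$ of the same kind, and $|\nabla\eta|\leq\eps^2|\chi''(\eps y)|$. Therefore,
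\begin{equation}\label{eq:error}
\int|\nabla\eta|\,\sigma_j=O(\eps),\qquad0\leq j\leq k-1 .
\end{equation}

Consider $\psi$ as a function on $\R^{n+1}$. The restriction of $D^2\psi$ to the hyperplane $T\Sigma$ is non-negative, with at least $k-1$ eigenvalues $\geq1$. For $1\leq j\leq k-1$, Claim \ref{cl:alg} (i), \eqref{eq:basic} and \eqref{eq:error} give
\begin{align*}
\frac{\ell_{j-1}}j&\leq\int\eta\,\langle T_{j-1},D^2\psi|_{T\Sigma}\rangle\\
&=-\int T_{j-1}(\nabla\eta,\nabla\psi)-j\int\eta\,\psi_\nu\,\sigma_j\ \leq\ j\delta\,\ell_j+O(\eps).
\end{align*}
By \eqref{eq:flux}, and since $j(j+1)\leq n^2$, this implies
\begin{equation}\label{eq:poincare}
m_j\leq n^2\delta\,m_{j+1}+O(\eps),\qquad1\leq j\leq k-1 .
\end{equation}

Now we use the equation \eqref{eq:pde}, which gives $\sigma_k\leq f\sigma_{k-1}$. By \eqref{eq:choquet} and \eqref{eq:poincare},
\[
m_k\leq\frac a\delta\,m_{k-1}+C(n)\|f-a/\delta\|\leq\frac12\,m_k+C(n)\|f-a/\delta\|+O(\eps).
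\]
So $m_k\leq2C(n)\|f-a/\delta\|+O(\eps)$.

It remains to bound $m_0$ by $m_k$. Using $|x|^2/2$ in place of $\psi$, we see that \eqref{eq:poincare} also holds with $\delta=1$. Moreover,
\[
n\,m_0=-\int_G\big\langle x,D\big(\chi(\eps u_\eps)\big)\big\rangle\,dx\leq\int_G\eta\,|Du_\eps|\,dx\leq\ell_0=m_1+O(\eps).
\]
Hence $m_0\leq n^{2k}m_k+O(\eps)$. As $\eps\to0$, $m_0$ tends to $\int_G\chi(\log w)\,dx$. To finish the proof, let $\chi$ increase to the characteristic function of $(-\infty,\log t)$.
\end{pf}

\begin{corollary}\label{cor:first}
Let $S\subset\Omega\Subset B$, with $S$ compact and $\Omega$ open. Then there is $\gamma>0$ such that $w>1/4$ on $S$ for every weight $f$ with $f|_\Omega=a$ and $\|f-a\|<\gamma$.
\end{corollary}

\begin{pf}
Apply Proposition \ref{prop:volume} with $\psi=|x|^2/2$, $\delta=1$, $t=1/2$, and $G\supset\Omega$ a ball of radius close enough to $1$. Then use Corollary \ref{cor:point} with $f_0=a$.
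\end{pf}

\section{$p$-plurisubharmonic functions in a neighbourhood of a set of zero $p$-dimensional measure}\label{sec:main}

\subsection{The main statement}

\begin{theorem}\label{thm:flat}
Theorem \ref{thm:main} holds for $M=\R^n$, $n\geq p+2$.
\end{theorem}

We construct a neighbourhood with weakly $p$-convex boundary in Subsection \ref{sub:nbhd}, and the exhaustion in Subsection \ref{sub:oka}. First we deduce the results stated in the Introduction.

\begin{pf}[Proof of Theorem \ref{thm:main}]
By Nash's theorem, we may assume that $M$ is isometrically embedded in $\R^n$, $n\geq p+2$, with second fundamental form $\mathrm{II}$. Let $O\subset\R^n$ be an open set containing $Z$ such that $O\cap M$ is relatively compact in the given neighbourhood. Apply Theorem \ref{thm:flat} to $Z\subset O$, with the constant $h+p\sup_{O\cap M}|\mathrm{II}|$, and let $V$, $\varphi$ be the result. Since
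\[
\Hess(\varphi|_M)=D^2\varphi|_{TM}+\langle D\varphi,\mathrm{II}\rangle,
\]
the restriction of $\varphi$ to $V\cap M$ satisfies \eqref{eq:main}. Its sublevel sets are closed and relatively compact in $M$, hence compact.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:complex}]
Let $J$ be the complex structure. On a relatively compact neighbourhood of $Z$, for all functions $\varphi$ and all unit vectors $X$,
\[
\big|dd^c\varphi(X,JX)-\Hess\varphi(X,X)-\Hess\varphi(JX,JX)\big|\leq C|d\varphi| .
\]
Here $C$ depends only on the covariant derivative of $J$, and $C=0$ in the K\"ahler case. Apply Theorem \ref{thm:main} with $p=2q$ and $h=qC$. Summing over a unitary frame, we find that $dd^c\varphi$ has positive trace on every complex $q$-plane.
\end{pf}

\subsection{Convex functions with small gradient}

The next lemma combines coordinate projections, as used in \cite{Si} and \cite{Zh}, with the mass transport argument familiar from the isoperimetric inequality.

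\begin{lemma}\label{lem:convex}
Let $Z\subset\R^n$ be compact, $\cH^p(Z)=0$, and $\delta>0$. Then there is a smooth convex function $\psi$ on $\R^n$ with $|D\psi|\leq\delta$, such that $\tr_PD^2\psi\geq p$ in a neighbourhood of $Z$, for all $p$-planes $P$. In particular, $D^2\psi$ has at least $n-p+1$ eigenvalues $\geq1$ there.
\end{lemma}

\begin{pf}
Let $c=\binom np$, and let $\pi:\R^n\to\R^p$ be one of the $c$ coordinate projections. The compact set $\pi(Z)$ has Lebesgue measure zero. Hence it has a bounded open neighbourhood $G$ with the same volume as a ball $B(0,r)\subset\R^p$, where $r\leq\delta/c^2$.

By Brenier's theorem (\cite{Br}), there is an $r$-Lipschitz convex function on $\R^p$ whose gradient maps Lebesgue measure on $G$ to Lebesgue measure on $B(0,r)$. Its Alexandrov Hessian has determinant $1$ almost everywhere on $G$ (\cite{Mc}). By the inequality of arithmetic and geometric means, its distributional Laplacian is at least $p$ on $G$. After mollification, we get a smooth, convex, $r$-Lipschitz function $\psi_\pi$ with $\Delta\psi_\pi\geq p$ near $\pi(Z)$.

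Put $\psi=c\sum_\pi\psi_\pi\circ\pi$. Then $|D\psi|\leq c^2r\leq\delta$. Given $P$, the Cauchy--Binet formula provides $\pi$ with $\det(\pi|_P)^2\geq1/c$. The singular values of $\pi|_P$ are at most $1$, so each has square at least $1/c$. Thus $\tr_PD^2(\psi_\pi\circ\pi)\geq p/c$ near $Z$. The other summands are convex, and the lemma follows.
\end{pf}

\begin{proposition}\label{prop:closed}
Let $Z$ be a closed subset of a Riemannian manifold $M$, with $\cH^p(Z)=0$. Then there is a smooth, strictly $p$-plurisubharmonic function in a neighbourhood of $Z$.
\end{proposition}

\begin{pf}
Embed $M$ isometrically in $\R^n$. Let $\{\lambda_i\}_{i\geq1}$ be a locally finite partition of unity on $M$ with compact supports. Apply Lemma \ref{lem:convex} to $Z\cap\supp\lambda_i$ and a number $\delta_i$, and normalize the resulting function by $\psi_i(0)=0$. On $Z$ we have
\[
\tr_P\Hess(\lambda_i\psi_i)\geq p\lambda_i-C_i\delta_i,
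\]
with $C_i$ independent of $\delta_i$. Choose $\delta_i$ so that $\sum C_i\delta_i<1$. Then $\sum\lambda_i\psi_i$ is strictly $p$-plurisubharmonic at the points of $Z$, hence also near $Z$.
\end{pf}

\subsection{Construction of the neighbourhood}\label{sub:nbhd}

From now on $n\geq p+2$, and $Z\subset\R^n$ is a non-empty compact set with $\cH^p(Z)=0$. Since $h$ is arbitrary, we may rescale and assume that $Z\subset B$. The set $Z$ has finite coverings by open balls $B(x_i,r_i)$, $x_i\in Z$, with $\sum r_i^p$ arbitrarily small.

\begin{lemma}\label{lem:well}
There are smooth functions $f_1\geq0$, supported in arbitrarily small neighbourhoods of $Z$ and with $\|f_1\|$ arbitrarily small, with the following property. For every weight $f\geq f_1$ and every $\eps$, we have $w_\eps\leq1/16$ on $Z$.
\end{lemma}

\begin{pf}
Take a covering as above, and cut-off functions $0\leq\beta_i\leq1$ which equal $1$ on $B(x_i,2r_i)$ and are supported in $B(x_i,3r_i)$. Put $f_1=16n\sum r_i^{-1}\beta_i$. If the radii are small, then $\|f_1\|\leq16n\,3^{p+1}\sum r_i^p$.

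Let $x\in Z\cap B(x_i,r_i)$, and let $s(\xi)=-(r_i^2-|\xi-x|^2)^{1/2}$. This hemisphere is vertical along its boundary, so $u_\eps-s$ attains its maximum at an interior point $x'\in B(x,r_i)$. By comparison,
\[
\frac{16n}{r_i}\,w_\eps(x')\leq f(x')\,w_\eps(x')\leq Q_k(r_i^{-1}\Id)\leq\frac n{r_i}.
\]
Also, $u_\eps(x)\leq u_\eps(x')+s(x)-s(x')\leq u_\eps(x')$. Hence $w_\eps(x)\leq1/16$.
\end{pf}

\begin{proposition}\label{prop:nbhd}
Let $O\subset B$ be an open neighbourhood of $Z$, and $h\geq0$. Then there is an open set $U$, $Z\subset U\Subset O$, with the following property. Let $z\in\partial U$, and let $g$ be a smooth function near $z$ with $g(z)=0$, $Dg(z)\neq0$, and $g\geq0$ outside $U$. Then
\begin{equation}\label{eq:visc}
\tr_PD^2g(z)\geq(h+1)\,|Dg(z)|\qquad\text{for all $p$-planes }P\perp Dg(z).
\end{equation}
\end{proposition}

\begin{pf}
The set $U$ will be a sublevel set of a limit function. We use the volume estimate twice. The first use separates off a region where Lemma \ref{lem:convex} applies. The second confines $U$ to a region where the weight is large.

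\smallskip\noindent{\em Step 1.}
Put $H=8(h+1)$ and $\delta=a/H$. Take $\psi$ from Lemma \ref{lem:convex}. Choose an open set $G$, $Z\subset G\Subset O$, on which $D^2\psi$ has at least $k$ eigenvalues $\geq1$. Let $\Omega\Subset B\setminus Z$ be an open neighbourhood of $\partial G$, and let $\gamma$ be given by Corollary \ref{cor:first} for $\partial G\subset\Omega$.

Cover $Z$ by finitely many small balls, disjoint from $\Omega$, with $H\sum r_i^{p+1}<\gamma/2$. Using a cut-off function supported in their union, we obtain a weight $f_0\leq H$ such that
\[
f_0|_\Omega=a,\qquad\|f_0-a\|<\gamma/2,\qquad f_0=H\ \text{ on }N,
\]
where $N$ is an open set with $Z\subset N\Subset G$. We now keep $f_0$ and $N$ fixed.

\smallskip\noindent{\em Step 2.}
Let $\Omega'\Subset G\setminus Z$ be an open neighbourhood of $\partial N$. Take $f_1$ from Lemma \ref{lem:well}, vanishing on $\Omega\cup\Omega'$ and with $\|f_1\|<\gamma/2$. Let $w$ be the limit function of $f=f_0+f_1$. By the choice of $\gamma$, we have $w>1/4$ on $\partial G$. Therefore, Proposition \ref{prop:volume} applies to $G$ and $\psi$, and gives
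\[
\Vol\{x\in G:\ w(x)<1/4\}\leq C(n)\|f-H\|\leq C(n)\|f_1\| .
\]
Since $f=f_0$ on $\Omega'$, Corollary \ref{cor:point} shows that $w>1/8$ on $\partial N$ if $\|f_1\|$ is small enough. Fix such an $f_1$, and put
\[
U=\{x\in N:\ w(x)<1/8\}.
\]
Then $Z\subset U\Subset N$ and $w=1/8$ on $\partial U$. Also, $f\geq H$ on $N$.

\smallskip\noindent{\em Step 3.}
We check \eqref{eq:visc}. Add $|x-z|^4$ to $g$, and choose a small closed ball $B'\subset N$ centred at $z$. Then $Dg\neq0$ on $B'$, and $g>0$ at all points of $B'\cap\{w\geq1/8\}$ other than $z$.

For $i=1,2,\dots$, let $\chi_i(s)=i^{-1}e^{-i(s-1/8)}$. Let $z_{i,\eps}$ be a minimum point of $g+\chi_i(w_\eps)$ on $B'$. For fixed $i$, along a subsequence $\eps\to0$, these points converge to a minimum point $z_i$ of $g+\chi_i(w)$. Comparing with the value at $z$, we get
\[
g(z_i)+\chi_i(w(z_i))\leq1/i .
\]
Hence $g\leq0$ and $w\geq1/8$ at every accumulation point of $\{z_i\}$. So $z_i\to z$.

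Fix $i$ so large that $z_i$ is interior to $B'$, and let $\eps$ be small. The function $\Phi(x,y)=g(x)+\chi_i(e^{\eps y})$, restricted to the graph of $u_\eps$, has a local minimum over $z_{i,\eps}$. Since $\Phi_y<0$, we have $D\Phi=-|D\Phi|\,\nu$ at this point. By \eqref{eq:basic}, $D^2\Phi|_{T\Sigma}\geq|D\Phi|A$. Claim \ref{cl:alg} (ii) and \eqref{eq:pde} now give
\[
\tr_ED^2\Phi\geq H\,w_\eps(z_{i,\eps})\,|D\Phi|\qquad\text{for all $(p+1)$-planes }E\perp D\Phi .
\]
As $\eps\to0$, we have $D\Phi\to(Dg(z_i),0)$ and $D^2\Phi\to D^2g(z_i)\oplus0$. Given a $p$-plane $P\perp Dg(z_i)$ in $\R^n$, we can let $E$ tend to $P\oplus\R\partial_y$. This gives
\[
\tr_PD^2g(z_i)\geq H\,w(z_i)\,|Dg(z_i)| .
\]
Letting $i\to\infty$, we obtain \eqref{eq:visc}, because $Hw(z)=h+1$.
\end{pf}

\subsection{The exhaustion function}\label{sub:oka}

\begin{pf}[Proof of Theorem \ref{thm:flat}]
Let $U$ be as in Proposition \ref{prop:nbhd}, and let $d$ be the distance to $\R^n\setminus U$. This function is locally semiconcave on $U$. By Alexandrov's theorem, it has a second order Taylor expansion at almost every $x\in U$. Fix such an $x$, and let $z\in\partial U$ be its nearest point. Put
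\[
e=Dd(x)=\frac{x-z}{d(x)},\qquad S=-D^2d(x).
\]
We have $d(x+\xi)\leq|x+\xi-z|$, with equality when $x+\xi$ lies on the segment $[z,x]$. Hence the form $S+d^{-1}(\Id-e\otimes e)$ is non-negative and vanishes on $e$. It follows that $Se=0$ and $S\geq-d^{-1}\Id$.

If $z+\xi\notin U$, then $d(x+\xi)\leq d(x)$. Therefore, for every $\gamma>0$, the function
\[
g(z+\xi)=-\langle e,\xi\rangle+\tfrac12S(\xi,\xi)+\gamma|\xi|^2
\]
is non-negative outside $U$ near $z$. Applying \eqref{eq:visc} and letting $\gamma\to0$, we get $\tr_PS\geq h+1$ for all $p$-planes $P\perp e$.

Let $\alpha=p+(h+1)\max d$ and $\rho=d^{-\alpha}$. At $x$,
\[
D^2\rho=|D\rho|\Big(S+\frac{\alpha+1}d\,e\otimes e\Big),\qquad|D\rho|=\alpha d^{-\alpha-1}\geq c>0,
\]
with $c$ independent of $x$. Consider a sum of $p$ eigenvalues of the form in brackets. If it omits the eigenvalue belonging to $e$, it is at least $h+1$, as we have just shown. Otherwise, it is at least $(\alpha+1-(p-1))/d\geq h+1$. Hence, for every $p$-plane $P$,
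\begin{equation}\label{eq:rho}
\tr_PD^2\rho\geq h|D\rho|+c
\end{equation}
almost everywhere on $U$. Since $\rho$ is locally semiconvex, the singular part of its distributional Hessian is non-negative. So \eqref{eq:rho} holds in the sense of distributions. By convexity of the norm, it is preserved by mollification.

Choose $t>\max_Z\rho$, and let $U_1=\{\rho<t+1\}\Subset U$. A sufficiently fine mollification $\tilde\rho$ is smooth near $\overline{U_1}$ and satisfies \eqref{eq:rho} there. Moreover, $\tilde\rho<t$ on $Z$ and $\tilde\rho>t$ on $\partial U_1$. Put
\[
V=\{x\in U_1:\ \tilde\rho(x)<t\},\qquad\varphi=-\log(t-\tilde\rho).
\]
Then $Z\subset V$, and $\varphi$ is a smooth exhaustion of $V$. Finally, $D\varphi=D\tilde\rho/(t-\tilde\rho)$ and $D^2\varphi\geq D^2\tilde\rho/(t-\tilde\rho)$, which gives \eqref{eq:main}.
\end{pf}

\section{Hulls, and limit sets of minimal submanifolds}

The {\bf $m$-convex hull} of a compact set $Z\subset\R^n$ consists of the points $x$ such that $\varphi(x)\leq\max_Z\varphi$ for all smooth $\varphi$ on $\R^n$ whose Hessian has non-negative trace on all $m$-planes (\cite{HL2}). The graphs constructed above also give global functions, at the cost of one dimension.

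\begin{theorem}\label{thm:hull}
Let $1\leq p<n$, let $Z\subset\R^n$ be compact with $\cH^p(Z)=0$, and let $x_0\notin Z$. Then there is a smooth, strictly $(p+1)$-plurisubharmonic function $\varphi$ on $\R^n$ with $\varphi(x_0)>\sup_Z\varphi$. In particular, $Z$ equals its $(p+1)$-convex hull.
\end{theorem}

\begin{pf}
Increasing $n$ and rescaling, we may assume that $n\geq p+2$ and $Z\cup\{x_0\}\subset B(0,1/2)$. By Lemma \ref{lem:well} and Corollary \ref{cor:first}, there are a weight $f=a+f_1$ and an $\eps$ such that $w_\eps\leq1/16$ on $Z$ and $w_\eps(x_0)>1/4$. Thus $u=u_\eps$ satisfies $u(x_0)>\sup_Zu$.

A $(p+1)$-plane $E\subset\R^n$ on which $du(x)$ vanishes is tangent to the graph over $x$. For such a plane, $\theta\tr_ED^2u=\tr_EA>0$ by Claim \ref{cl:alg} (ii). The set of all pairs $(x,E)$ with $x\in\overline B$ is compact. Hence, for large $\lambda$,
\[
\tr_ED^2u+\lambda\,\big|du|_E\big|^2>0
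\]
for all such pairs. This means that $e^{\lambda u}$ is strictly $(p+1)$-plurisubharmonic on $\overline B$.

Take a regularized maximum of $e^{\lambda u}$ and $C(|x|^2-1/2)$. For large $C$, it equals the first function on $B(0,1/2)$ and the second near $\partial B$. It therefore extends to the required function on $\R^n$.
\end{pf}

The {\bf limit set} of an immersion $\iota:X\to\R^n$ is the set of limits of $\iota(x_i)$, taken over sequences $x_i$ which leave every compact subset of $X$.

\begin{corollary}
Let $X$ be a non-empty manifold without boundary, of dimension $p+1\geq2$, and $\iota:X\to\R^n$ a minimal immersion with bounded image. Then its limit set $Z$ satisfies $\cH^p(Z)>0$.
\end{corollary}

\begin{pf}
The set $Z$ is compact. If $\cH^p(Z)=0$, there is a point $x_0\in\iota(X)\setminus Z$. Take $\varphi$ from Theorem \ref{thm:hull}. Since $\varphi(x_0)>\sup_Z\varphi$, the function $\varphi\circ\iota$ attains its maximum on $X$. This is impossible, because $\varphi\circ\iota$ is strictly subharmonic by minimality.
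\end{pf}

No bound on the volume of $X$ is assumed here. A flat $(p+1)$-dimensional disc and its boundary show that the exponent is optimal in both statements.

\end{document}
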